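\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\title{The biclique cover conjecture for six colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as and Lehel conjectured that $2r-2$ monochromatic components
suffice to cover the vertices of any complete bipartite graph whose edges
are colored with $r$ colors. Chen, Fujita, Gy\'arf\'as, Lehel and T\'oth
proved this for $r\le 5$. We prove it for $r=6$, by an algebraic argument
that also gives a short proof of the earlier cases.

The same authors asked for the largest $g(r)$ such that some complete
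bipartite graph splits into $r$ spanning subgraphs, each a disjoint union of
at least $g(r)$ complete bipartite graphs. The known bounds were
$\Omega(r^2)$ and $2^{r-1}$. We show that
$(\frac32-o(1))2^r/r\le g(r)\le (1+o(1))2^{r-2}$.
\end{abstract}

\section{Introduction, summary of results.}

A {\it biclique} $[X,Y]$ is a finite complete bipartite graph with nonempty
vertex classes $X$ and $Y$, called its {\it blocks}. The following problem of
Gy\'arf\'as and Lehel goes back to 1977, see \cite{GY} and \cite{CF}.

\begin{conjecture}\label{GL}
For $r\ge 2$, every biclique with an $r$-coloring of its edges has at most
$2r-2$ monochromatic components that together contain all of its vertices.
\end{conjecture}

The components through the two ends of an edge always give a cover of size at
most $2r-1$, and Gy\'arf\'as constructed colorings that need $2r-2$
components (see \cite[Proposition 1]{CF}). Conjecture \ref{GL} is the
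bipartite analogue of the intersecting case of Ryser's conjecture. The latter
holds for $r\le 5$ (see the survey \cite{DK}), while counterexamples with
large $r$ have recently been announced \cite{OA}.

Chen, Fujita, Gy\'arf\'as, Lehel and T\'oth \cite{CF} proved Conjecture
\ref{GL} for $r\le 5$ by case analysis. Aharoni, Berger, Briggs, Guo and
Zerbib \cite{AB} reduced it to a conjecture on fractional matchings in pairs
of hypergraphs called looms, and Guo \cite{GU} used this approach to give
another proof for $r=4$. The range $r\le 5$ is still the one recorded in
\cite{GU} and \cite{HL}. Our main result adds the next case.

\begin{theorem}\label{six}
Conjecture \ref{GL} is true for $2\le r\le 6$. In particular, ten
monochromatic components cover the vertices of any $6$-colored biclique.
\end{theorem}

By the construction of Gy\'arf\'as, ten cannot be replaced by nine. We do not
settle any case with $r\ge 7$.

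The proof, given in Sections \ref{five} and \ref{sixsec}, runs as follows. In
a counterexample every color has at least $2r-1$ components. A rank argument
supplies a small set of vertices on one side that meets every component at
least twice, with a few exceptions that we can describe. Giving each
component the weight ``number of these vertices in it, minus two'' produces a
cheap fractional cover of the other side, and we round it to a small cover.
The tensors in the rank argument are those of Alon \cite{AL}, and the rounding
follows the threshold idea of Lov\'asz \cite{LO} for $r$-partite hypergraphs.
The step that is new here is the double covering (Lemmas \ref{base} and
\ref{twice}) and the weight function built from it.

The rank argument also applies to the second topic of \cite{CF}. A
{\it bi-equivalence graph} is a vertex disjoint union of bicliques, and its
{\it width} is the number of these bicliques. A {\it spanning $r$-partition}
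is an $r$-coloring of a biclique in which every color class is a
bi-equivalence graph containing all vertices. It is proved in \cite{CF} that
the largest width a color can have in such a partition is $h(r)=2^{r-1}$.
Question 1 of \cite{CF} asks for $g(r)$, the largest possible value of the
{\it smallest} width. That paper shows $g(r)=\Omega(r^{3/2})$, reports
Terpai's improvement $g(r)=\Omega(r^2)$, and asks how far apart $g$ and $h$
are. We show that $h(r)/g(r)$ lies between $2-o(1)$ and $(\frac13+o(1))r$.

\begin{theorem}\label{width}
$\displaystyle \Bigl(\frac32-o(1)\Bigr)\frac{2^r}{r}\le g(r)\le
(1+o(1))\,2^{r-2}$.
\end{theorem}

Terpai's examples are {\it antichain partitions}, that is, spanning partitions
in which no block of a monochromatic component properly contains another.
Exponential widths are possible under this restriction too.

\begin{corollary}\label{anti}
There are antichain $r$-partitions in which every color has width
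$\Omega(2^{r/2}/r)$.
\end{corollary}

Section \ref{dual} contains the rank argument. Theorem \ref{width} and
Corollary \ref{anti} are proved in Section \ref{hom}, which is not needed for
Theorem \ref{six}.

\section{The dual form, notations.}\label{dual}

Let $V=V_1\cup\dots\cup V_r$ be a partition of a finite set of {\it points}.
In the hypergraphs below, an edge $e$ has exactly one point $e_i$ in each
$V_i$, and there are no repeated edges. A {\it transversal} of a hypergraph
$\F$ is a set of points meeting all its edges, and $\tau(\F)$ is the least size
of one. We write $\F(v)$ for the set of edges of $\F$ that contain $v$.

Following \cite{CF}, we call two nonempty hypergraphs $\A,\B$ a
{\it $1$-cross intersecting pair} if $|a\cap b|=1$ for all $a\in\A$,
$b\in\B$, and both $\A(v)$ and $\B(v)$ are nonempty for every point $v$.

Given an $r$-colored biclique $[X,Y]$, let $V_i$ be the set of components in
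color $i$, where a vertex with no edge of this color counts as a component.
Each vertex determines an edge, formed by the $r$ components containing it.
Let $\A$ and $\B$ consist of the edges determined by $X$ and by $Y$,
respectively. We call $\A,\B$ the {\it dual} of the coloring. Covers by
monochromatic components correspond to transversals of $\A\cup\B$. One-vertex
components make no difference here, since each can be replaced by a larger
component of another color. The dual of a spanning $r$-partition is a
$1$-cross intersecting pair, and the widths are the numbers $|V_i|$.

Take an indeterminate $t_v$ for each point $v$, and let $K$ be the field of
rational functions in these indeterminates over $\mathbb{Q}$. The
$2^r$-dimensional space $(K^2)^{\otimes r}$ carries the nondegenerate bilinear
form
$$\langle p_1\otimes\dots\otimes p_r,\;q_1\otimes\dots\otimes q_r\rangle
=\prod_{i=1}^r\det(p_i,q_i).$$
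For an edge $e$ put
$\varphi(e)=(1,t_{e_1})\otimes\dots\otimes(1,t_{e_r})$, so that
\begin{equation}\label{form}
\langle\varphi(e),\varphi(f)\rangle=\prod_{i=1}^r(t_{f_i}-t_{e_i}).
\end{equation}
A {\it base} of $\F$ is a minimal subfamily $\F_0$ such that $\varphi(\F_0)$
and $\varphi(\F)$ have the same span. We say that a family of edges
{\it varies in $V_j$} if two of its edges have different points in $V_j$.

\begin{lemma}\label{base}
Let $\A,\B$ be a $1$-cross intersecting pair with bases $\A_0,\B_0$.
\begin{enumerate}
\item[\rm (i)] $|\A_0|+|\B_0|\le 2^r$.
\item[\rm (ii)] Every point lies in an edge of $\A_0$ and in an edge of
$\B_0$.
\item[\rm (iii)] If $\A(v)$ and $\B(v)$ vary in the same class $V_j$, then $v$
lies in at least two edges of $\A_0$ and in at least two edges of $\B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{form}), the spans of $\varphi(\A)$ and $\varphi(\B)$ are orthogonal.
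This gives (i). By symmetry it is enough to prove (ii) and (iii) for $\B_0$.

Let $v\in V_c$. For $a\in\A(v)$ let $\psi(a)$ be obtained from $\varphi(a)$ by
replacing the $c$-th factor with $(0,-1)$. For $b\in\B$ set
$$M(a,b)=\langle\psi(a),\varphi(b)\rangle=\prod_{i\ne c}(t_{b_i}-t_{a_i}).$$
If $v\notin b$, then $a$ and $b$ meet outside $V_c$, so $M(a,b)=0$. If
$v\in b$, then $a\cap b=\{v\}$, so $M(a,b)\ne 0$. Thus the linear function
$\langle\psi(a),\cdot\rangle$ does not vanish on all of $\varphi(\B)$. Hence
it does not vanish on all of $\varphi(\B_0)$, and (ii) follows.

Suppose that $b^*$ is the only edge of $\B_0$ containing $v$. Let $\lambda_b$
be the coefficient of $\varphi(b^*)$ when $\varphi(b)$ is written in the basis
$\varphi(\B_0)$. Then $M(a,b)=\lambda_bM(a,b^*)$ for every $a\in\A(v)$.
Consequently
$$M(a,b)M(a',b')=M(a,b')M(a',b)$$
for all $a,a'\in\A(v)$ and $b,b'\in\B(v)$. Both sides are products of nonzero
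linear polynomials. Under the hypothesis of (iii) we have $j\ne c$, and we can
choose the edges so that $a_j\ne a'_j$ and $b_j\ne b'_j$. The four points
$a_j,a'_j,b_j,b'_j$ are then distinct. So the factor $t_{b_j}-t_{a_j}$ of the
left side is not proportional to any factor of the right side, contrary to
unique factorization.
\end{proof}

\section{Homogeneous covering.}\label{hom}

We begin with the lower bound of Theorem \ref{width}. Take two vertex disjoint
bicliques $[X_0,Y_0]$ and $[X_1,Y_1]$ having spanning partitions with the same
set of colors, and give one new color to $[X_0,Y_1]$ and $[X_1,Y_0]$. The
result is a spanning partition in which the old widths add up and the new
color has width two. This {\it doubling} is used in \cite{CF} with two
identical copies. Starting from a single edge and introducing the colors in
the order $c_1,\dots,c_k$, it gives a {\it standard partition} with widths
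$$2^{k-1},\ 2^{k-1},\ 2^{k-2},\ \dots,\ 4,\ 2,$$
whose sum is $3\cdot2^{k-1}-2$. Using different orders in different copies
evens out most of the widths, but the colors introduced last remain narrow.
The next lemma takes care of them.

\begin{lemma}\label{glue}
Let $C$ be a set of colors, let $c\in C$, and let $D_1,D_2$ be disjoint
$d$-element subsets of $C\setminus\{c\}$, where $d\ge1$. Let $P_0,P_1,P_2$ be
spanning partitions with the color sets
$$C\setminus(D_1\cup D_2),\qquad C\setminus(D_1\cup\{c\}),\qquad
C\setminus(D_2\cup\{c\}),$$
respectively. Then the disjoint union of one copy of $P_0$ and $2^d-1$ copies
of each of $P_1$ and $P_2$ extends to a spanning partition with color set $C$
in which all their monochromatic components remain components.
\end{lemma}

\begin{proof}
For $i=1,2$ label the copies of $P_i$ by the nonzero words in $\{0,1\}^d$.
Label $P_0$ by the zero word, and let $\mathcal{G}_i$ consist of $P_0$ and the
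copies of $P_i$. An edge between two different members of $\mathcal{G}_i$ gets
the $\ell$-th color of $D_i$, where $\ell$ is the first position in which their
labels differ. An edge between a copy of $P_1$ and a copy of $P_2$ gets color
$c$. Now every edge has exactly one color.

The new edges in the $\ell$-th color of $D_i$ form one biclique for each word
$w$ of length $\ell$. It joins the $X$-vertices in $\mathcal{G}_i$ whose label
begins with $w$ to the $Y$-vertices in $\mathcal{G}_i$ whose label begins with
$w$ with its last digit changed. These bicliques partition the vertices of
$\mathcal{G}_i$. The old components of this color partition the remaining
vertices, those of the copies of $P_{3-i}$. Similarly, the new edges of color
$c$ form two bicliques that partition the vertices outside $P_0$, and the old
components of color $c$ partition the vertices of $P_0$. Every other color
spans each copy and receives no new edge.
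\end{proof}

For example, let $|C|=7$ and $d=1$, and let $P_0,P_1,P_2$ be standard. Each has
one color of its own, which we put first in its order. Of the four common
colors, put three in second place once each, and the fourth always in third
place. Then all widths are at least $16$. So covers by $2r-2$ components of a
single color, called {\it homogeneous} in \cite{CF}, can fail to exist already
for $r=7$.

\begin{proposition}\label{lower}
$g(r)\ge(\frac32-o(1))2^r/r$.
\end{proposition}

\begin{proof}
Let $r$ be large and set
$$d=\Bigl\lfloor\frac12\log_2\frac r3\Bigr\rfloor,\quad
m=\lceil2\log_2r\rceil,\quad k=r-1-d-m,\quad
q=\Bigl\lfloor\frac{2^m}{k+3d+3m}\Bigr\rfloor.$$
In a set $C$ of $r$ colors choose pairwise disjoint sets
$\{c\},D_1,D_2,E_1,E_2$ with $|D_i|=d$ and $|E_i|=m$.

For $i=1,2$ we take $2^m$ standard partitions on the $k$ colors of
$C\setminus(\{c\}\cup D_i\cup E_i)$, as follows. Each of the $k$ cyclic shifts
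of a fixed order is used $q$ times. For each color in $D_{3-i}\cup E_{3-i}$, an
order beginning with that color is used a further $3q$ times. The remaining
orders are arbitrary. We combine these partitions by $m$ rounds of doubling,
using one color of $E_i$ in each round, and call the result $P_i$. In $P_i$
each of the $k$ colors has width at least
$$W=q(3\cdot2^{k-1}-2)=\Bigl(\frac32-o(1)\Bigr)\frac{2^{r-1-d}}{r},$$
and the colors of $D_{3-i}\cup E_{3-i}$ have width at least $2W$. Let $P_0$ be
a standard partition on $C\setminus(D_1\cup D_2)$ with first color $c$.

Apply Lemma \ref{glue}. Color $c$ has width at least
$2^{r-2d-1}\ge\frac32\cdot2^r/r$. Every other color has width at least
$2(2^d-1)W$, which is $(\frac32-o(1))2^r/r$ because $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{anti}]
Let $k=\lfloor r/2\rfloor$ and write $r=m_1+\dots+m_k$ with $m_i\in\{2,3\}$.
Take a spanning $k$-partition of $[X,Y]$ with all widths at least $g(k)$, and
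let $\Gamma=\prod_i\mathbb{Z}_{m_i}$. In $[X\times\Gamma,Y\times\Gamma]$ give
the edge from $(x,\alpha)$ to $(y,\beta)$ the color $(i,\alpha_i+\beta_i)$,
where $i$ is the color of $xy$. The components in color $(i,p)$ are the
bicliques
$$[X'\times\{\alpha:\alpha_i=u\},\ Y'\times\{\beta:\beta_i=p-u\}],$$
where $[X',Y']$ is a component in color $i$ and $u\in\mathbb{Z}_{m_i}$. So we
have a spanning $r$-partition with all widths at least $2g(k)$. Two blocks
with the same index $i$ are equal or disjoint. A block with index $i$ is not
contained in one with index $j\ne i$, since the $j$-th coordinate is constant
on the second block and not on the first. Proposition \ref{lower} completes
the proof.
\end{proof}

The upper bound of Theorem \ref{width} holds even for the average width.

\begin{proposition}\label{upper}
For $r\ge2$, a spanning $r$-partition has at most $(r+3\log_2r+6)2^{r-2}$
monochromatic components.
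\end{proposition}

\begin{proof}
Let $\A_0,\B_0$ be bases of the dual pair. Call a point {\it light} if it lies
in at most $r$ edges of $\A_0\cup\B_0$, and let $m$ be the number of light
points. By Lemma \ref{base}(i), at most $2^r$ points are not light. So it
suffices to show that $m\le(r+3\log_2r+2)2^{r-2}$, and we may assume $m\ge2^r$.

For each light point $v$ choose $a^v\in\A_0(v)$ and $b^v\in\B_0(v)$, using
Lemma \ref{base}(ii). Let $I_v$ be the set of indices $i$ for which both
$a^v_i$ and $b^v_i$ are light. An edge $e$ that is chosen $k(e)$ times has at
least $k(e)$ light points. Hence $k(e)\le r$ and
$|I_v|\ge k(a^v)+k(b^v)-r$. Since $\sum_ek(e)=2m$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{mean}
\frac1m\sum_v|I_v|\ge\frac1m\sum_ek(e)^2-r\ge\frac{m}{2^{r-2}}-r.
\end{equation}

Join two distinct light points $u,v$ if $a^u\cap b^v$ or $a^v\cap b^u$ consists
of a light point. This graph has maximum degree at most $2r^3$, so its vertices
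split into at most $2r^3+1$ independent sets. Let $L$ be one of them. For
$v\in L$, let $R_v$ be the span of the tensors obtained from $\varphi(a^v)$ by
replacing the factors indexed by $I_v$ with arbitrary vectors. Define $R'_v$ in
the same way from $\varphi(b^v)$. Both spaces have dimension $2^{|I_v|}$.

The form is nondegenerate on $R_v\times R'_v$, because $a^v_i\ne b^v_i$ for
$i\notin I_v$. For distinct $u,v\in L$ it vanishes on $R_u\times R'_v$, because
the common point of $a^u$ and $b^v$ is not light, and so its index is outside
$I_u\cup I_v$. Therefore the sum of the spaces $R_v$, $v\in L$, is direct, and
$\sum_{v\in L}2^{|I_v|}\le2^r$. Summing over the independent sets we get
$$\frac1m\sum_v2^{|I_v|}\le\frac{(2r^3+1)2^r}{m}\le4r^3.$$
By convexity the left side of (\ref{mean}) is at most $3\log_2r+2$, as required.
\end{proof}

Propositions \ref{lower} and \ref{upper} prove Theorem \ref{width}. A factor of
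order $r$ remains between the two bounds. A positive answer to the following
question would remove it.

\begin{question}
Does every spanning $r$-partition have $O(2^r)$ monochromatic components
altogether?
\end{question}

\section{Critical pairs, the cases $r\le5$.}\label{five}

From now on $r\ge2$. Call a $1$-cross intersecting pair {\it critical} if
$\tau(\A\cup\B)\ge2r-1$. The following reduction is from \cite{CF}; we include
its short proof.

\begin{proposition}\label{reduce}
The dual of a counterexample to Conjecture \ref{GL} is a critical pair.
\end{proposition}

\begin{proof}
We have $\tau(\A\cup\B)\ge2r-1$ by assumption. Any $a\in\A$ and $b\in\B$
intersect, so $a\cup b$ is a transversal of $\A\cup\B$. This forces
$|a\cap b|=1$. If a point $v\in a$ belonged to no edge of $\B$, then
$(a\cup b)\setminus\{v\}$ would be a transversal with $2r-2$ points. The same
applies with $\A$ and $\B$ interchanged.
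\end{proof}

An edge of $\A$ is {\it isolated} if it is disjoint from all other edges of
$\A$, and likewise for $\B$. Isolated edges correspond to the singletons of
\cite{CF}. Part (i) below strengthens the antichain property of \cite{CF}
(compare also \cite[Lemmas 1.8 and 1.9]{AB}).

\begin{lemma}\label{twice}
Let $\A,\B$ be a critical pair.
\begin{enumerate}
\item[\rm (i)] If $a\in\A$ and $v\notin a$, then some edge of $\A(v)$ is
disjoint from $a$. The same holds for $\B$.
\item[\rm (ii)] If $v$ lies in no isolated edge of $\A$ or $\B$, then every
base of $\A$ or of $\B$ has at least two edges containing $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $b\in\B(v)$. The set $(a\cup b)\setminus\{v\}$ has $2r-2$ points, so
it misses some edge $e\in\A\cup\B$. As $e$ is disjoint from $a$, it belongs to
$\A$. It must meet $b$, so it contains $v$.

(ii) If $\A(v)$ had only one edge, then by (i) that edge would be isolated.
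Hence $|\A(v)|\ge2$, and similarly $|\B(v)|\ge2$. Let $v\in V_c$. Each of the
two families varies in some class other than $V_c$.

Take $a\in\A(v)$ and $b\in\B(v)$. Again $(a\cup b)\setminus\{v\}$ misses some
edge $e$, and by symmetry we may assume $e\in\A$. Since $e$ meets $b$, we have
$v\in e$ and $e\cap a=\{v\}$. Thus $\A(v)$ varies in {\it every} class other
than $V_c$. In particular it varies in a class where $\B(v)$ does, and Lemma
\ref{base}(iii) applies.
\end{proof}

For a function $z$ on $V$ and a set $T\subseteq V$, write
$z(T)=\sum_{v\in T}z(v)$.

\begin{lemma}\label{weight}
Let $\A,\B$ be a critical pair. After interchanging $\A$ and $\B$ if necessary,
the following holds, where $s$ is the number of isolated edges of $\A$. There
are a function $z\ge0$ on $V$ and a number $E$ such that $z(a)=E$ for every
non-isolated $a\in\A$, and
\begin{equation}\label{bounds}
E\le2^{r-1}-2r+s,\qquad z(V)\le(r-s)E-2r(r-1).
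\end{equation}
\end{lemma}

\begin{proof}
Let $s'$ be the number of isolated edges of $\B$, and take bases $\A_0,\B_0$.
By Lemma \ref{base}(i), the numbers $|\A_0|+s-s'$ and $|\B_0|+s'-s$ have sum at
most $2^r$. So we may assume that $|\B_0|+s'-s\le2^{r-1}$. Then
$$E=|\B_0|+s'-2r$$
satisfies the first inequality in (\ref{bounds}).

Let $U$ be the set of points lying in no isolated edge of $\A$ or $\B$. The
isolated edges within each family are pairwise disjoint, and two from different
families have exactly one common point. Therefore
$$|U|=|V|-rs-rs'+ss'=|V|-r^2+(r-s)(r-s').$$
Put $z(v)=|\B_0(v)|-2$ for $v\in U$ and $z(v)=0$ otherwise. Lemma
\ref{twice}(ii) says that $z\ge0$.

By Lemma \ref{base}(ii), all $s'$ isolated edges of $\B$ belong to $\B_0$. A
non-isolated edge $a\in\A$ has $r-s'$ points in $U$. It meets each of the other
$|\B_0|-s'$ edges of $\B_0$ exactly once, at a point of $U$. Hence
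$$z(a)=|\B_0|-s'-2(r-s')=E.$$
Each of those $|\B_0|-s'$ edges has $r-s$ points in $U$, while the isolated
edges have none. Hence
$$z(V)=(r-s)(|\B_0|-s')-2|U|=(r-s)E-2(|V|-r^2).$$
Finally, every class $V_i$ is a transversal of $\A\cup\B$. So $|V_i|\ge2r-1$
and $|V|-r^2\ge r(r-1)$.
\end{proof}

\begin{proposition}\label{small}
There is no critical pair with $2\le r\le5$. In a critical pair with $r=6$, the
family $\A$ of Lemma \ref{weight} has a non-isolated edge, and $s\le1$.
\end{proposition}

\begin{proof}
An edge of $\B$ meets all edges of $\A$, so $\A$ has at most $r$ pairwise
disjoint edges. As $|V_1|\ge2r-1>r$, pairwise disjoint edges of $\A$ never
cover $V$. It follows that there is a non-isolated edge $a\in\A$, and also a
point $v$ that lies neither in $a$ nor in an isolated edge of $\A$. Lemma
\ref{twice}(i) gives an edge $a'\in\A(v)$ disjoint from $a$, and $a'$ is not
isolated. Thus $0\le2E=z(a)+z(a')\le z(V)$, and (\ref{bounds}) yields
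$$(r-2-s)E\ge2r(r-1).$$
In particular $E>0$ and $s\le r-3$, which excludes $r=2$. Using (\ref{bounds})
once more,
$$(r-2-s)(2^{r-1}-2r+s)\ge2r(r-1).$$
For $r=3,4,5$ and $0\le s\le r-3$ the left side is at most $-2$, $1$, $18$,
while the right side is $12$, $24$, $40$, respectively. For $r=6$ the
inequality reads $(4-s)(20+s)\ge60$, which requires $s\le1$.
\end{proof}

\section{Critical pairs for $r=6$.}\label{sixsec}

For six colors we need a better lower bound on $z(V)$. We obtain it by trying
to form a transversal from the heaviest points of each class.

\begin{lemma}\label{round}
Let $\F$ be a hypergraph on $V=V_1\cup\dots\cup V_6$, and let $z\ge0$ be a
function on $V$ with $z(f)\ge E$ for all $f\in\F$. If $\tau(\F)\ge4$, then
$z(V)\ge2E$. If $\tau(\F)\ge5$, then $z(V)\ge\frac94E$.
\end{lemma}

\begin{proof}
Adding points of weight zero, we may assume that each class has at least three
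points. List the weights in $V_i$ as $z_{i,0}\ge z_{i,1}\ge\cdots$, and set
$Z_k=\sum_{i=1}^6z_{i,k}$. Then $z(V)\ge Z_0+Z_1+Z_2$.

Let $k_1,\dots,k_6\in\{0,1,2\}$ have sum less than $\tau(\F)$. The set formed
by the first $k_i$ points of each $V_i$ misses some edge $f\in\F$, and so
\begin{equation}\label{pattern}
z_{1,k_1}+\dots+z_{6,k_6}\ge z(f)\ge E.
\end{equation}
If $\tau(\F)\ge4$, we add (\ref{pattern}) for $(1,1,1,0,0,0)$ and
$(0,0,0,1,1,1)$, and get $Z_0+Z_1\ge2E$.

Suppose that $\tau(\F)\ge5$. Adding (\ref{pattern}) for $(0,0,1,1,1,1)$,
$(1,1,0,0,1,1)$ and $(1,1,1,1,0,0)$ gives
$$Z_0+2Z_1\ge3E.$$
Adding it for $(2,2,0,0,0,0)$, $(0,0,2,2,0,0)$ and $(0,0,0,0,2,2)$ gives
$$2Z_0+Z_2\ge3E.$$
Twice the first inequality plus the second is $4Z_0+4Z_1+Z_2\ge9E$. Hence
$4z(V)\ge9E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
By Propositions \ref{reduce} and \ref{small}, it remains to exclude a critical
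pair $\A,\B$ with $r=6$. Take $s$, $z$ and $E$ from Lemma \ref{weight}. Then
$s\le1$ and $E\le20+s$.

Fix a non-isolated edge $a\in\A$, and let $\F$ consist of the non-isolated
edges of $\A$ that are disjoint from $a$. A transversal of $\F$, together with
the six points of $a$ and one point from each isolated edge of $\A$, is a
transversal of $\A\cup\B$. Since $\tau(\A\cup\B)\ge11$, we get
$$\tau(\F)\ge5-s.$$
All edges of $\F$ lie in $V\setminus a$ and have weight $E$. By (\ref{bounds}),
$$z(V\setminus a)=z(V)-E\le(5-s)E-60.$$
We apply Lemma \ref{round} to $\F$ on the point set $V\setminus a$.

\medskip
\noindent{\it Case 1:} $s=1$. Then $2E\le4E-60$, so $E\ge30$. This contradicts
$E\le21$.

\medskip
\noindent{\it Case 2:} $s=0$. Then $\frac94E\le5E-60$, so
$E\ge\frac{240}{11}>21$. This contradicts $E\le20$.
\end{proof}

\end{document}
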